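# Opponent-Unaware Learning in Linear-Quadratic Oligopolies: Equilibrium Uniqueness, Global Convergence, and No Collusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Firms that learn from market data while ignoring their competitors may reach equilibrium, cycle, or collude. For linear-quadratic stochastic games, the existing convergence guarantee assumes that best responses contract to an equilibrium, which fails in ordinary Cournot markets. This paper removes that assumption for oligopolies with a common linear state and equal, or nearly equal, quadratic costs. Our condition on the market is that a cartel cannot profit from cycling its output. For any number of firms, state dimension, and discount factor, we prove that there is exactly one equilibrium in affine strategies, even when strategies may use the entire history. It is stationary, Markov, and the geometric limit of finite-horizon equilibria. We then prove that firms running a single-agent least-squares actor-critic algorithm converge to it almost surely, from any initial condition and for any common memory length, at rate $\tilde O(t^{-1/4})$. The results cover Cournot competition with sticky prices for all parameter values. An example shows that the condition on the cartel is sharp.

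## 1 Introduction

Pricing and production decisions are increasingly delegated to algorithms that fit a model of the market and optimize against it. Such an algorithm often has no representation of its rivals, so its information is *radically uncoupled* in the sense of Foster and Young (2006). Simulations show that independent learners with memory can sustain supra-competitive prices (Calvano et al., 2020). It therefore matters to know in which markets unaware learners must end up competing.

Chu, Gao and Zhang (2026) posed this question for linear-quadratic (LQ) stochastic games. They showed that least-squares estimation of a misspecified single-agent model produces noisy best responses. They deduced convergence to a feedback Nash equilibrium under four assumptions, of which the central one is that the best-response map contracts globally to that equilibrium. Uniqueness and global stability are thus hypotheses of their theorem. In general LQ games, both can fail (Mazumdar et al., 2020; Salizzoni et al., 2025).

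We ask whether the economics of oligopoly supplies the missing structure. Can uniqueness, stability, and the absence of collusion be derived from the market primitives, with no restriction on the strength of competition or the patience of firms?

### 1.1 A Motivating Application: Cournot Competition with Sticky Prices

Consider the discrete-time version of the model of Fershtman and Kamien (1987). Each of $M$ firms chooses an output $u^m_t$, and the price follows

$$p_{t+1}=sp_t+(1-s)\Big(a-b\sum_m u^m_t\Big)+\omega_t,\qquad s\in(0,1),\ b>0. \tag{1}$$

Firm $m$ earns $(p_{t+1}-c_m-\frac12u^m_t)u^m_t$ per period.

Even here the question was unresolved. With $s=0.2$ and $b=2$, Chu et al. (2026, Section 5.4) report that their algorithm explodes in 52% of runs in a duopoly and cycles in every run with four firms. Their firms also react only to the current price. A firm that regresses on several past prices can represent retaliation, and so might learn to collude.

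### 1.2 Our Contributions

We study LQ oligopolies with vector actions and general linear dynamics. Our contributions are as follows.

- **A uniqueness theorem in arbitrary dimension.** Suppose that a cartel has no money pump (Assumption 1). Then every affine equilibrium is Markov, however heterogeneous the firms are. If the quadratic costs are equal or close, the affine equilibrium is unique and backward induction converges to it geometrically (Theorem 1). The linear costs are arbitrary. In a one-parameter family, collusive affine equilibria appear as soon as the parameter passes the threshold set by Assumption 1 (Proposition 1).

- **Global convergence of unaware learners.** In the same games, a least-squares actor-critic algorithm converges almost surely at rate $\tilde O(t^{-1/4})$ (Theorem 2). It needs no stabilizing initialization and no tuning to the market. In particular, it converges in every market of the form (1), for every memory length.

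### 1.3 Related Work

**Equilibria of LQ games.** Uniqueness and multiplicity of linear feedback equilibria are well understood mainly for scalar states (Lockwood, 1996; Cavalagli et al., 2026). The same is true of the convergence of finite-horizon equilibria (Weeren et al., 1999). For positive definite costs, Salizzoni et al. (2025) ask when the coupled Riccati recursion converges, and they observe cycles in higher dimensions. Fiechtner and Blanchet (2026) use the absence of price manipulation to bound a Riccati solution and obtain finite-horizon existence in a trading game. We use a condition of the same kind to obtain contraction. Contraction in Thompson-type metrics is classical for the single-agent Riccati map (Bougerol, 1993; Liverani and Wojtkowski, 1994), but those results do not cover the coupled map.

**Learning in stochastic games.** For LQ games, global convergence of gradient methods is known under zero-sum structure (Zhang et al., 2019), potential-type structure (Plank and Zhang, 2026), or a finite horizon with enough noise (Hambly et al., 2023). Thömmes et al. (2026) give local conditions for general infinite-horizon games. The closest work is Chu et al. (2026). We take from it the information structure and the observation that a misspecified regression absorbs the rivals' aggregate policy. Their model allows state costs and firm-specific input matrices, which ours does not, and their algorithm differs from ours. Updating values more slowly than policies is an idea from zero-sum stochastic games (Sayin et al., 2021). Pausing control when the state is large is a safeguard from adaptive control (Lu and Mo, 2023).

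**Algorithmic collusion.** Nonlinear strategies can support collusion (Green and Porter, 1984; Tsutsui and Mino, 1990), and learners can converge to collusive equilibria (Askenazi-Golan et al., 2024). Stanford (1986) showed that subgame perfect reaction-function equilibria of repeated duopoly are trivial. Theorem 1 is a statement of this type for affine strategies, with a payoff-relevant state and unbounded memory.

**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the spectral and Frobenius norms, and $\preceq$ for the Loewner order. For a square matrix $P$, we set $P[x]=x^\top Px$ and denote its spectral radius by $r(P)$. We call $P$ *stable* if $r(P)<1$. Finally, $\bar x=(1,x)$, and $\tilde O$ hides powers of $\log t$.

Section 2 gives the model and the algorithm. Sections 3 and 4 state the two theorems, Section 5 applies them, Section 6 outlines the proofs, and Section 7 concludes. The appendices contain complete proofs.

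## 2 Problem Formulation

### 2.1 Setup of LQ Oligopolies

There are $M\ge1$ firms with actions $u^m_t\in\mathbb R^d$ and aggregate action $U_t=\sum_mu^m_t$. The common state $x_t\in\mathbb R^n$ follows

$$x_{t+1}=a+Ax_t-BU_t+\omega_t. \tag{2}$$

Given $\rho\in(0,1)$, firm $m$ maximizes

$$\mathbb E\sum_{t\ge0}\rho^t\Big((u^m_t)^\top(Hx_{t+1}-c_m)-\tfrac12R_m[u^m_t]\Big),$$

where $R_m$ is symmetric. The firm knows $(H,c_m,R_m,\rho)$ and observes the states and its own actions. It does not know $(a,A,B)$, or that other firms exist.

To accommodate memory, the state stacks the last $\ell\ge1$ values of a market observation: $x_t=(o_t,\dots,o_{t-\ell+1})$. The lower block rows of (2) merely shift these values, and $\omega_t=(\omega^0_t,0,\dots,0)$. The case $\ell=1$ places no restriction on $(a,A,B)$.

We call a random vector *regular* if it is centered and sub-Gaussian and its projections on unit vectors have uniformly bounded densities. Nondegenerate centered Gaussians are regular. The shocks $\omega^0_t$ are i.i.d. and regular.

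A policy is a matrix $\theta_m=[f_m,K_m]$ prescribing $u^m=\theta_m\bar x$. Under a policy profile, the mean next state is $Y\bar x$, where

$$Y=[a,A]-B\sum_j\theta_j .$$

We write $T=A-B\sum_jK_j$ for the last $n$ columns of $Y$.

A value estimate is a pair $V_m=(W_m,w_m)$ with $W_m$ symmetric. It represents $V_m(x)=W_m[x]+2w_m^\top x$, which is twice the continuation profit up to a constant. With action $u$ and mean next state $y$, the firm's one-step objective is

$$2u^\top(Hy-c_m)-R_m[u]+\rho V_m(y). \tag{3}$$

Half the gradient of (3) in the firm's own action, including its effect on $y$, is $\nabla_m\bar x$, where

$$\nabla_m=(H-\rho B^\top W_m)Y-(R_m+B^\top H^\top)\theta_m-[\,c_m+\rho B^\top w_m,\ 0\,]. \tag{4}$$

Substituting $u=\theta_m\bar x$ and $y=Y\bar x$ in (3) gives $W_m^+[x]+2(w_m^+)^\top x$ plus a constant. We call $(W^+_m,w^+_m)$ the *backup* of $V_m$. Both the gradient and the backup depend on the market only through $(Y,B)$.

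### 2.2 Radically Uncoupled Least-Squares Actor-Critic Algorithm

**Update schedule.** Time is divided into epochs $k=1,2,\dots$, and epochs into rounds. A round of epoch $k$ lasts $\tau_k=\lceil e^{\sqrt k}\rceil$ periods, plus a delay of at most $\bar\tau$ periods that may vary across firms and rounds. The delays are independent of all noises. As in Chu et al. (2026), firms share a base schedule but need not update simultaneously.

**Execution and exploration.** A firm in epoch $k$ is *active* at time $t$ if $|x_j|\le k$ for all $\max\{0,t-k\}\le j\le t$. It plays

$$u^m_t=\theta_m\bar x_t+\alpha_m\tau_k^{-1/4}\nu^m_t\ \text{ if active},\qquad u^m_t=0\ \text{ otherwise}. \tag{5}$$

Each sequence $(\nu^m_t)_t$ is i.i.d., regular, and independent of the other noises.

**Estimation.** After each round, the firm minimizes

$$\|\hat A\|_F^2+\|\hat B\|_F^2+\sum_t|x_{t+1}-\hat A\bar x_t+\hat Bu^m_t|^2,$$

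where the sum is over its active periods in that round. It sets $\hat Y=\hat A-\hat B\theta_m$, with last $n$ columns $\hat T$. It then computes $\hat\nabla_m$ and $(\hat W^+_m,\hat w^+_m)$ using $(\hat Y,\hat B)$ in place of $(Y,B)$.

**Audit.** The firm occasionally discards a value estimate that the data do not support. It *passes* an audit if

$$\|W_m\|+|w_m|\le k,\qquad \sum_{j\ge0}(\hat T^j)^\top\hat T^j\preceq kI,\qquad W_m\preceq\hat W^+_m+k^{-1}I. \tag{6}$$

> **Algorithm 1 (firm $m$).** Choose any $\alpha_m,\lambda_m>0$ and any initial $(\theta_m,W_m,w_m)$. In epoch $k$:
>
> 1. *Actor.* Play $k^2$ rounds. After each, replace $\theta_m$ by the projection of $\theta_m+(\lambda_m/k)\hat\nabla_m$ onto $\{\|\theta\|_F\le k^2\}$.
> 2. *Critic.* Play one round. Replace $(W_m,w_m)$ by $(\hat W^+_m,\hat w^+_m)$, and set the negative eigenvalues of $W_m$ to zero.
> 3. *Audit.* If $k$ is a power of two, play $k$ more rounds. After each, reset $(\theta_m,W_m,w_m)$ to zero unless (6) holds.

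No step refers to other firms. The schedule is chosen to keep the analysis short and is not tuned for practical speed.

## 3 Equilibrium under Complete Information

A history is a vector $h_t=(o_{1-\ell},\dots,o_t)$. A strategy is *affine* if each $u^m_t$ is an affine function of $h_t$. The coefficients may depend on $t$, and memory is unrestricted.

**Definition 1.** A profile of affine strategies is an *affine equilibrium* if, after every history $h_t$:

1. $\mathbb E\sum_{j\ge t}\rho^{j-t}|u^m_j|^2<\infty$ for every $m$;
2. no firm gains from any deviation, affine or not, under which its own actions satisfy item 1 and its expected discounted profits are absolutely summable.

**Assumption 1 (No money pump).** There are matrices $R\succeq0$ and $\Pi\succ0$ and a constant $\varepsilon>0$ such that $R_m\succeq R$ for all $m$ and, for all $x$, $U$ and $y=Ax-BU$,

$$2U^\top Hy-\tfrac1MR[U]+\Pi[y]\ \le\ \Pi[x]-\varepsilon(|x|^2+|U|^2). \tag{7}$$

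This is a dissipation inequality (Willems, 1972) for a cartel that splits output equally. By the strict Kalman–Yakubovich–Popov lemma (Rantzer, 1996), such $\Pi$ and $\varepsilon$ exist if and only if $A$ is stable and

$$\tfrac1MR+\Lambda(z)+\Lambda(z)^*\succ0\ \text{ for all }|z|=1,\qquad \Lambda(z)=H(I-z^{-1}A)^{-1}B. \tag{8}$$

In words, shocks die out and a cartel loses money by oscillating its output. This is a no-manipulation condition in the spirit of Huberman and Stanzl (2004). It concerns a single decision maker and involves neither $\rho$ nor any equilibrium object.

**Theorem 1.** *Suppose Assumption 1 holds.*

*(a) In every affine equilibrium, $u^m_t$ depends on $h_t$ only through $x_t$.*

*(b) There is $\eta>0$, depending only on $(A,B,H,R,M,\rho)$, with the following property. If*

$$\max_m\|R_m-R\|\le\eta, \tag{9}$$

*and in particular if all $R_m$ equal $R$, there is exactly one affine equilibrium. It is stationary, $u^m_t=\theta^*_m\bar x_t$, and its closed-loop matrix $T^*$ is stable.*

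*(c) Under (9), backward induction has a unique solution on every finite horizon. Its first-period policies converge geometrically to $\theta^*$ as the horizon grows.*

Appending an irrelevant lag to the state preserves Assumption 1: replace $\Pi$ by $\operatorname{diag}(\Pi,\frac\varepsilon2I)$ and $\varepsilon$ by $\varepsilon/2$. The original equilibrium remains an equilibrium of the enlarged game. By uniqueness, $\theta^*$ therefore puts zero weight on irrelevant lags. Affine strategies cannot support any reward-and-punishment scheme, however patient the firms are.

## 4 Main Convergence Result

Let $\theta_m(t)$ be the policy held by firm $m$ at time $t$.

**Theorem 2.** *Suppose Assumption 1 and (9) hold, and every firm runs Algorithm 1. For any initial state, policies, and value estimates, almost surely there are only finitely many resets and inactive periods, and*

$$\|\theta_m(t)-\theta^*_m\|+|u^m_t-\theta^*_m\bar x_t|=\tilde O(t^{-1/4})\qquad\text{for every }m.$$

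Three comparisons with Theorem 1 of Chu et al. (2026) are useful.

1. Their assumptions on best responses (well-posedness, contraction, and Lipschitz dependence) are not needed. Neither is their assumption that all admissible profiles are stabilizing. Firms may start at, or pass through, destabilizing policies.
2. Their exponent falls below $1/4$ when the contraction is weak relative to the growth of the epochs. Here the exponent is always $1/4$, the policy error rate associated with optimal single-agent regret (Simchowitz and Foster, 2020).
3. The memory $\ell$ may exceed the true order of the market, and the initial policies may encode retaliation. The limit is still the competitive equilibrium of Theorem 1.

For $M=1$, the theorem says that Algorithm 1 learns the optimal policy. It is thus a sound algorithm for a firm that believes it is alone. The bound is asymptotic, and we do not quantify the initial transient.

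## 5 Applications: Dynamic Quantity and Price Competition

### 5.1 Cournot Competition with Sticky Prices

Model (1) has $A=s$, $B=(1-s)b$ and $H=R_m=R=1$. With $\Pi=1/B$,

$$2Uy+\Pi y^2=\Pi s^2x^2-BU^2,$$

so (7) holds for small $\varepsilon$.

**Corollary 1.** *In market (1), Theorems 1 and 2 hold for every number of firms, all $s,\rho\in(0,1)$, $b>0$, $a$ and $c_m$, and every memory length.*

This includes the two markets of Section 1.1, taken without bounds on the policy coefficients.

The same conclusion holds with many products and distributed lags. Let

$$p_{t+1}=\sum_{l\le\ell}s_lp_{t+1-l}+a-\mathbf bU_t+\omega^0_t,$$

where $\sum_l|s_l|<1$, the matrix $\mathbf b$ is symmetric positive definite, and $R_m=R\succeq0$. Then $\Lambda(z)=\mathbf b/(1-\sum_ls_lz^{-l})$. The denominator has positive real part, so (8) holds.

### 5.2 Price Competition with Reference Effects

Let $u^m_t$ be a price and let costs be zero. Firm $m$ faces demand

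$$a-bu^m_t+\beta U_t+\chi r_t+\text{noise},\qquad \beta,\chi\ge0,$$

with a common demand shock. The reference price follows $r_{t+1}=sr_t+(1-s)U_t/M+\text{noise}$, where $s\in[0,1)$.

Take as state the reference price and the common part of the previous period's demand. Then $R=2b$ and $\Lambda(z)=-\beta-\chi(1-s)/(M(z-s))$, so (8) becomes $M\beta+\chi<b$. Both theorems therefore apply whenever a permanent price increase by all firms lowers demand.

### 5.3 Results Beyond Assumption 1

Consider $M\ge2$ firms with $x_{t+1}=\beta U_t+\omega_t$, where $\beta>0$, and profits $u^m_tx_{t+1}-\frac12(u^m_t)^2$. This is a repeated game, so the current state is irrelevant to payoffs.

**Proposition 1.** *Assumption 1 holds if and only if $\beta<\frac1{2M}$, and then $u\equiv0$ is the only affine equilibrium. If $\frac1{2M}<\beta<\frac1{M+1}$, then $u\equiv0$ is still an equilibrium, but there are also equilibria $u^m_t=\pm Kx_t$ in which every firm earns strictly more.*

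## 6 Sketched Proof of Theorems 1 and 2

**Step 1: Two economic bounds.** A firm can always shut down, so the quadratic part $W_m$ of its value is positive semidefinite. The firms together cannot outperform a cartel, so $Z=\Pi-\sum_mW_m$ is positive definite. These bounds hold after any history, and they force $W_m$ to depend only on $x_t$. They also make the stage game strongly monotone.

**Step 2: Differences between firms contract.** For a given next state, every firm's new value is the same concave function of its old value. Concavity shrinks $W_i-W_j$ relative to $W_i+W_j$ plus a small multiple of $Z$.

**Step 3: The common value contracts.** On symmetric profiles, the derivative of the Riccati map is a difference of two congruences. Applying (7) at one particular aggregate action shows that even their sum contracts relative to $Z$.

**Step 4: Learning tracks backward induction.** By monotonicity, the actor rounds solve the stage game. Each epoch then performs one step of backward induction with error $\tilde O(\tau_k^{-1/4})$. A single late audit establishes the bounds of Step 1, whatever happened before, and all later audits are passed.

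## 7 Conclusion

In LQ oligopolies with a common technology, the absence of a money pump yields a unique affine equilibrium, and firms that ignore one another can learn it. Several questions remain. We do not know whether uniqueness survives large differences in the matrices $R_m$, although Theorem 1(a) does. We have not treated firms with unrelated base schedules or with nonnegativity constraints on output. Finally, our results suggest that learned collusion in these markets should be sought in nonlinear policy classes.

## Additional Notation

Below, $C<\infty$, $c>0$ and $\zeta\in(0,1)$ are deterministic constants that depend only on the model and algorithm parameters. They may change from line to line. Assumption 1 is in force in Appendices A and B. We set

$$D=HB,\qquad N_m=R_m+D^\top,\qquad g_m(u,y)=2u^\top Hy-R_m[u],$$

$$S_m(P)=R_m+D+D^\top-\rho B^\top PB.$$

For $W=(W_1,\dots,W_M)$, let $Z(W)=\Pi-\sum_mW_m$ and

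$$\mathcal W=\{W:\ W_m\succeq0\text{ for all }m,\ Z(W)\succeq\tfrac\varepsilon2I\}.$$

## Appendix A. Proof of Theorem 1

### A.1 The stage game

Since $\sum_mR_m[u_m]\ge R[U]/M$, inequality (7) gives

$$\sum_mg_m(u_m,y)+\Pi[y]\le\Pi[x]-\varepsilon|x|^2\qquad\text{whenever }y=Ax-B\sum_mu_m. \tag{10}$$

Taking all $u_m=0$ shows that $A$ is stable and $\Pi\succeq\varepsilon I$. Hence $\mathcal W$ is compact and convex, contains $0$, and has nonempty interior. Taking $x=0$ in (7) gives

$$R[v]/M+2D[v]\ge\Pi[Bv]+\varepsilon|v|^2\qquad\text{for all }v. \tag{11}$$

Thus $N_m$ is invertible, and $S_m(P)\succeq\varepsilon I$ for every symmetric $P\preceq\Pi$.

In the *stage game* at $(x,V)$, firm $m$ maximizes (3) with $y=a+Ax-BU$. For $W\in\mathcal W$, its objective has Hessian $-2S_m(W_m)\prec0$ in its own action. The equilibria are therefore the solutions of

$$N_mu_m=(H-\rho B^\top W_m)y-c_m-\rho B^\top w_m,\qquad 1\le m\le M. \tag{12}$$

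With $\Gamma_m=\rho B^\top W_mB$, this linear system has matrix $J=J(W)$, where

$$(Ju)_m=N_mu_m+(D-\Gamma_m)U.$$

The next lemma is the quadratic case of the argument of Goodman (1980); see also Even-Dar et al. (2009).

**Lemma 1 (Monotonicity).** *For $W\in\mathcal W$, we have $2\langle u,Ju\rangle\ge\varepsilon\sum_m|u_m|^2$.*

*Proof.* Using $-2u_m^\top\Gamma_mU=\Gamma_m[U-u_m]-\Gamma_m[U]-\Gamma_m[u_m]$, we obtain

$$2\langle u,Ju\rangle=\sum_mS_m(W_m)[u_m]+\sum_m\Gamma_m[U-u_m]+\Big(\sum_mR_m[u_m]+2D[U]-\sum_m\Gamma_m[U]\Big).$$

The first sum is at least $\varepsilon\sum_m|u_m|^2$. The second is nonnegative because $W_m\succeq0$. The bracket is nonnegative by (11) and $\sum_mW_m\preceq\Pi$. ∎

Consequently the stage game has a unique equilibrium $u_m=\theta_m(V)\bar x$. Its gains $K_m$ depend only on $W$, and its offsets are affine in $w$. The backups at this equilibrium define the backward-induction map

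$$\mathcal F(W,w)=\big(F(W),\ L(W)w+w^0(W)\big).$$

The maps $F$, $L$ and $w^0$ are rational, and smooth near $\mathcal W$, jointly in $W$ and $(R_m)$.

To compute $F$, we may set $a$, $c_m$ and $w$ to zero. Then $u_m=K_mx$, $y=Tx$, and

$$F(W)_m[x]=g_m(u_m,y)+\rho W_m[y].$$

For fixed $y$ and any symmetric $P$, define

$$u_m(P)=N_m^{-1}(H-\rho B^\top P)y,\qquad \varphi_m(P)=g_m(u_m(P),y)+\rho P[y].$$

By (12), $F(W)_m[x]=\varphi_m(W_m)$ when $y=Tx$. The function $\varphi_m$ is concave, because $u_m(P)$ is affine and $R_m\succeq0$. Expanding $P[y+Bu]$ and using $\rho B^\top Py=Hy-N_mu$ gives

$$\varphi_m(P)=S_m(P)[u]+\rho P[y+Bu],\qquad u=u_m(P). \tag{13}$$

**Lemma 2 (Invariance).** *Let $\kappa=\varepsilon/\|\Pi\|$. There is $\gamma\in(0,\frac12]$ such that the following holds for all $W\in\mathcal W$, with $Z=Z(W)$, $Z^+=Z(F(W))$ and $y=Tx$. Each $F(W)_m$ is positive semidefinite, and for all $x$ and $v$,*

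$$Z^+[x]\ge Z[y]+\varepsilon|x|^2, \tag{14}$$

$$\gamma Z[y+Bv]\le\varepsilon|v|^2+\gamma(1-\kappa^2)Z^+[x]. \tag{15}$$

*In particular, $Z^+\succeq\varepsilon I$ and $F(\mathcal W)\subseteq\mathcal W$.*

*Proof.* Positivity follows from (13), and (14) follows from (10) and $\rho\le1$. Since $Z^+\preceq\Pi$, inequality (14) gives $Z[y]\le(1-\kappa)Z^+[x]$. Moreover,

$$Z[y+Bv]\le(1+\kappa)Z[y]+(1+\kappa^{-1})\|\Pi\|\|B\|^2|v|^2.$$

Choose $\gamma$ so that $\gamma(1+\kappa^{-1})\|\Pi\|\|B\|^2\le\varepsilon$. ∎

### A.2 Contraction of the coupled Riccati map

**Proposition 2.** *There is $\eta>0$ such that, under (9), the iterate $F^j$ is $C\zeta^j$-Lipschitz on $\mathcal W$. Its unique fixed point $W^*\in\mathcal W$ satisfies $r(L(W^*))<\sqrt\rho$.*

*Proof.* In Steps 1–4 we take $R_m=R$ and drop the index $m$ from $N,S,g,\varphi$.

**Step 1: Differences between firms.** Fix firms $i\ne m$, and let $E=W_i+W_m+2\gamma Z$. Then $\gamma\varepsilon I\preceq E\preceq2\Pi$. Suppose that $q\in(0,1]$ satisfies

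$$\pm(W_i-W_m)\preceq qE. \tag{16}$$

This always holds for $q=1$. Define

$$P_\pm=\frac{W_i+W_m}2\pm\frac{W_i-W_m}{2q}.$$

By (16), $P_\pm\succeq-\gamma Z$. Since $P_++P_-=W_i+W_m$, also $P_\pm\preceq W_i+W_m+\gamma Z\preceq\Pi$. Hence (13) and (15), with $u=u(P_\pm)$, give

$$\varphi(P_\pm)\ge\varepsilon|u|^2-\gamma Z[y+Bu]\ge-\gamma(1-\kappa^2)Z^+[x].$$

The points $P_\pm$ lie on the line through $W_i$ and $W_m$, outside the open segment between them. There the concave function $\varphi$ lies below its extended chord. Writing $W^+=F(W)$, we get

$$\frac{W^+_i+W^+_m}2\pm\frac{W^+_i-W^+_m}{2q}\succeq-\gamma(1-\kappa^2)Z^+.$$

With $E^+=W_i^++W_m^++2\gamma Z^+$, this reads $\pm(W^+_i-W^+_m)\preceq q(E^+-2\gamma\kappa^2Z^+)$. Since $Z^+\succeq\varepsilon I\succeq\kappa E^+/2$, inequality (16) holds for $W^+$ with $q$ replaced by $(1-\gamma\kappa^3)q$. Iterating,

$$\|F^j(W)_i-F^j(W)_m\|\le C\zeta^j\|W_i-W_m\|. \tag{17}$$

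**Step 2: Symmetric profiles.** Let $\mathcal P=\{P:(P,\dots,P)\in\mathcal W\}$, and let $\Phi(P)\in\mathcal P$ be the common component of $F(P,\dots,P)$. Write $u$ for the common action, so that $U=Mu$. Set

$$\Gamma=\rho B^\top PB,\qquad G=N+M(D-\Gamma),\qquad \mu=Hy-Ru=D^\top u+\rho B^\top Py.$$

The two expressions for $\mu$ agree by (12), and $G$ is invertible by Lemma 1. Define

$$v=(M-1)G^{-\top}\mu.$$

Differentiating (12) in a symmetric direction $\Delta$ gives $G\dot u=-\rho B^\top\Delta y$ and $\dot y=-MB\dot u$. The derivative of $\Phi(P)[x]=g(u,y)+\rho P[y]$ is therefore

$$\rho\Delta[y]-2(M-1)\dot u^\top\mu=\rho\Delta[y+Bv]-\rho\Delta[Bv]. \tag{18}$$

Now apply (7) to the aggregate action $U-v$, whose next state is $y+Bv$. Since $\Pi\succeq\rho\Pi=\rho Z+\rho MP$,

$$\Pi[x]-\varepsilon|x|^2\ge2(U-v)^\top H(y+Bv)-\tfrac1MR[U-v]+\rho MP[y+Bv]+\rho Z[y+Bv].$$

Subtract $M\Phi(P)[x]=2U^\top Hy-\frac1MR[U]+\rho MP[y]$ from both sides:

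$$Z^+[x]-\varepsilon|x|^2\ge\rho Z[y+Bv]+2(M-1)v^\top\mu-2D[v]-\tfrac1MR[v]+M\Gamma[v].$$

By the choice of $v$, we have $(M-1)v^\top\mu=G[v]$. The last four terms thus sum to

$$(2-\tfrac1M)R[v]+2MD[v]-M\Gamma[v]\ \ge\ M\Pi[Bv]-\rho MP[Bv]\ \ge\ \rho Z[Bv],$$

where the first inequality uses (11). We conclude that

$$\rho Z[y+Bv]+\rho Z[Bv]\le(1-\kappa)Z^+[x]. \tag{19}$$

By (18) and (19), the derivative of $\Phi$ maps any $\Delta$ with $\pm\Delta\preceq qZ$ to a matrix $\Delta^+$ with $\pm\Delta^+\preceq(1-\kappa)qZ^+$. Since $\frac\varepsilon2I\preceq Z\preceq\Pi$ along every orbit, the chain rule bounds the derivative of $\Phi^j$ by $C\zeta^j$. The set $\mathcal P$ is convex, so $\Phi^j$ is $C\zeta^j$-Lipschitz and $\Phi$ has a unique fixed point $P^*$. Put $W^*=(P^*,\dots,P^*)$.

**Step 3: All profiles.** Let $P_j\in\mathcal P$ be the average of the components of $F^j(W)$. By (17) and the Lipschitz continuity of $F$,

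$$\|P_{j+1}-\Phi(P_j)\|\le C\zeta^j\|W-W^*\|.$$

Telescoping with Step 2, and using (17) again, gives

$$\|F^j(W)-W^*\|\le C(j+1)\zeta^j\|W-W^*\|.$$

The directions $W-W^*$ with $W\in\mathcal W$ span the whole space, so the derivative of $F^j$ at $W^*$ tends to zero. Hence some iterate of $F$ has derivative of norm at most $\frac12$ on a neighborhood of $W^*$. All orbits stay in that neighborhood after a uniformly bounded number of steps. By the chain rule, there is $p$ such that the derivative of $F^p$ has norm at most $\frac14$ on all of $\mathcal W$.

**Step 4: Linear terms.** Take $P=P^*$, so that $Z^+=Z$. The matrix $L=L(W^*)$ does not depend on $a$ or $c_m$, and we set them to zero. A linear term $w$ shifts the actions by $\xi$, where $(J\xi)_m=-\rho B^\top w_m$. Collecting the terms of (3) that are bilinear in $(x,w)$ gives

$$(Lw)_m^\top x=\rho w_m^\top y+\Big(\xi_m-\sum_i\xi_i\Big)^{\!\top}\mu .$$

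We examine two complementary subspaces, each of which turns out to be invariant.

If all $w_m$ are equal, then $G\xi_m=-\rho B^\top w_m$ and $(Lw)_m^\top x=\rho w_m^\top(y+Bv)$. By (19), the linear map $x\mapsto\sqrt\rho\,(y+Bv)$ is stable.

If $\sum_mw_m=0$, then $\sum_m\xi_m=0$ and $(Lw)_m^\top x=\rho w_m^\top(y-Bv')$, where $v'=N^{-\top}\mu$. Using $g(u,y)=2u^\top\mu+R[u]$, $\rho B^\top Py=\mu-D^\top u$ and $\mu=(R+D)v'$, we find

$$P[x]-\rho P[y-Bv']=R[u+v']+S(P)[v']\ge\varepsilon|v'|^2.$$

Together with (15), this gives

$$\rho(P+\gamma Z)[y-Bv']\le(P+\gamma Z)[x]-\gamma\kappa^2Z[x].$$

So $x\mapsto\sqrt\rho\,(y-Bv')$ is stable as well. Therefore $r(L)<\sqrt\rho$.

**Step 5: Unequal costs.** For any $R_m\succeq R$, the map $F$ sends $\mathcal W$ into itself and depends smoothly on $(R_m)$. For small $\eta$, the derivative of $F^p$ therefore has norm at most $\frac12$ on the convex set $\mathcal W$. This gives the Lipschitz bound. The fixed point varies continuously with $(R_m)$, so the strict bound on $r(L(W^*))$ persists after decreasing $\eta$. ∎

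Under (9), define $w^*=(I-L(W^*))^{-1}w^0(W^*)$, $V^*=(W^*,w^*)$ and $\theta^*=\theta(V^*)$.

**Lemma 3 (Perturbed iteration).** *Under (9), there is $e_0>0$ with the following property. Suppose that $V^{j+1}=\mathcal F(V^j)+e^j$, with $W^j\in\mathcal W$ and $\|e^j\|\le e_0$, along a finite or infinite sequence. Then*

$$\|V^j-V^*\|\le C\zeta^j\|V^0-V^*\|+C\sum_{i<j}\zeta^{j-i}\|e^i\|.$$

*Proof.* For $W^j$, the bound follows from Proposition 2 by telescoping. Choose a norm in which $L(W)$ is a uniform strict contraction for $W$ near $W^*$. If $e_0$ is small, $W^j$ stays in that neighborhood after a bounded number of steps. Hence $\|L(W^{j-1})\cdots L(W^i)\|\le C\zeta^{j-i}$. Finally,

$$w^{j+1}-w^*=L(W^j)(w^j-w^*)+O(\|W^j-W^*\|+\|e^j\|).$$

Unrolling this recursion and enlarging $\zeta$ proves the claim. ∎

### A.3 Proof of Theorem 1

**Part (a).** Fix an affine equilibrium and a time $t$. The continuation actions and states are affine in the history $h$ and the future shocks. Let $u^m_j(h)$ and $x_j(h)$ be their parts that are linear in $h$. These satisfy $x_{j+1}(h)=Ax_j(h)-BU_j(h)$. They are differences of two mean paths, so they are square summable with weights $\rho^{j-t}$, by Definition 1 and the stability of $A$.

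Twice the continuation profit of firm $m$ is thus a quadratic polynomial in $h$. Its quadratic part is

$$W_{t,m}[h]=\sum_{j\ge t}\rho^{j-t}g_m\big(u^m_j(h),x_{j+1}(h)\big).$$

Playing zero forever earns zero. The polynomial is therefore nonnegative, and $W_{t,m}\succeq0$. Summing (10) with weights $\rho^{j-t}$ gives

$$\sum_mW_{t,m}[h]\le\Pi[x_t]-\varepsilon|x_t|^2.$$

Each $W_{t,m}$ is thus a positive semidefinite form that vanishes on the subspace $\{h:x_t=0\}$. It follows that it depends only on $x_t$, and that $W_t\in\mathcal W$.

The linear part of the time-$(t+1)$ value is the sum of a linear function of $h_t$ and a linear function of $o_{t+1}$. Current actions affect only the second. Since one-period deviations are unprofitable, the time-$t$ actions form an equilibrium of a stage game with quadratic parts $W_{t+1}$ and linear parts independent of $h_t$. By Lemma 1, they depend only on $x_t$.

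**Part (b), uniqueness.** By (a), the values $V_t=(W_t,w_t)$ of an affine equilibrium satisfy $V_t=\mathcal F(V_{t+1})$, and the time-$t$ policies are $\theta(V_{t+1})$. Since $W_t=F^j(W_{t+j})$ for every $j$, Proposition 2 gives $W_t=W^*$. The gains are then $K^*_m$, and $T^*$ is stable by (14).

Definition 1 at time zero implies that the offsets satisfy $\sum_j\rho^j|f^m_j|^2<\infty$. Consider the mean path of states and actions started from $x_t=0$. Its squared norm with weights $\rho^{j-t}$ is $O(\rho^{-t})$. The number $w_{t,m}^\top x$ is a discounted sum of terms that are affine in this path and linear in $(T^*)^{j-t}x$. The Cauchy–Schwarz inequality gives $|w_t|=O(\rho^{-t/2})$. Since $r(L(W^*))<\sqrt\rho$,

$$w_t-w^*=L(W^*)^j(w_{t+j}-w^*)\to0\qquad\text{as }j\to\infty.$$

So the equilibrium is $\theta^*$.

**Part (b), existence.** Let $A_m=T^*+BK^*_m$, the state matrix that firm $m$ faces when its rivals play $\theta^*$. By (13) and (15) at $W^*$,

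$$\rho(W^*_m+\gamma Z)[A_mx]\le(W^*_m+\gamma Z)[x]-\gamma\kappa^2Z[x].$$

Thus $\sqrt\rho A_m$ is stable, and $\rho^t\,\mathbb E|x_t|^2\to0$ under every deviation allowed by Definition 1. Because $V^*=\mathcal F(V^*)$, the function $V^*_m/2$ plus a suitable constant solves the Bellman equation of firm $m$, with maximizer $\theta^*_m\bar x$. Summing the Bellman inequality along a deviation shows that the deviation is unprofitable. Item 1 of Definition 1 holds because $T^*$ is stable.

**Part (c).** Backward induction generates $\mathcal F^j(0)$, which is uniquely defined by Lemmas 1 and 2. Apply Lemma 3 with zero errors. ∎

## Appendix B. Proof of Theorem 2

We condition on the delays and write $\delta_k=\tau_k^{-1/4}$. Number each firm's rounds consecutively. The *core* of a round is the deterministic interval during which all firms are in that round.

Up to epoch $k$ there are at most $Ck^3$ rounds. Each firm's round therefore differs from the core by at most $Ck^3$ periods. For large $k$, the firms' epoch indices differ by at most one, and times $t$ in epoch $k$ satisfy

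$$\tau_{k-1}\le t\le Ck^3\tau_k. \tag{20}$$

For each round, $Y$ and $T$ refer to the policies that the firms hold in its core.

### B.1 Estimation error

**Lemma 4.** *Almost surely, for all large $k$, every firm's estimates in every round of epoch $k$ satisfy $\|\hat Y-Y\|+\|\hat B-B\|\le k^C\delta_k$.*

*Proof.* **Step 1: Active periods.** By sub-Gaussianity, (20), and the Borel–Cantelli lemma, all noises in epoch $k$ eventually have norm at most $\sqrt k$. By (5), actions are then at most $Ck^3$. Since $A$ is stable, eventually $|x_t|\le Ck^3$ as well. The regressor $\phi_t=(1,x_t,u^m_t)$ thus satisfies $|\phi_t|\le k^4$ for large $k$.

In a core, all firms are active in the same periods. While they are inactive, the state falls below $k$ within $C\log k$ periods and stays there. Hence any $2k+1$ consecutive core periods include an active one, and the core has at least $\tau_k/(3k)$ active periods.

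**Step 2: Excitation.** Order the blocks of the regressor as

$$\phi^{(0)}_t=1,\qquad \phi_t^{(i)}=o_{t-\ell+i}\ \ (1\le i\le\ell),\qquad \phi_t^{(\ell+1)}=\theta_m\bar x_t+\alpha_m\delta_k\nu^m_t.$$

We use this definition in all core periods. It agrees with the actual regressor in the active ones.

Put $\sigma=k^{-7}$. For a unit vector $e$, let $i$ be the last index with $|e^{(i)}|\ge\sigma^{i+1}$. Such an index exists for large $k$. Call period $t$ *bad* if

$$\Big|\sum_{j\le i}(e^{(j)})^\top\phi^{(j)}_t\Big|<\begin{cases}\sigma^{i+1}k^{-2},&i\le\ell,\\ \alpha_m\delta_k\,\sigma^{i+1}k^{-2},&i=\ell+1.\end{cases}$$

If $i=0$, no period is bad. Otherwise, block $i$ contains a regular noise that is independent of everything determined before it. Given that past, period $t$ is bad with probability at most $Ck^{-2}$. By the Azuma–Hoeffding inequality, the core has more than $\tau_k/(6k)$ bad periods with probability at most $\exp(-c\tau_k/k^2)$.

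The blocks after $i$, if any, contribute at most $(\ell+1)\sigma^{i+2}k^4\le\frac12\sigma^{i+1}k^{-2}$ to $|e^\top\phi_t|$ in an active period. Therefore at least $\tau_k/(6k)$ active core periods satisfy

$$|e^\top\phi_t|\ge\epsilon_k:=\tfrac12\alpha_m\delta_k\sigma^{\ell+2}k^{-2}.$$

Apply this to a net of the unit sphere with mesh $\epsilon_k/(2k^4)$, which has at most $e^{C\sqrt k}$ points. The failure probabilities are summable over nets, firms, and rounds. Let $X_0=I+\sum\phi_t\phi_t^\top$, with the sum over active core periods. Almost surely, for large $k$,

$$X_0\succeq\frac{\tau_k}{6k}\cdot\frac{\epsilon_k^2}4\,I\succeq k^{-C}\sqrt{\tau_k}\,I. \tag{21}$$

**Step 3: Regression error.** In active core periods, $x_{t+1}=\Theta\phi_t+\xi_t$, where

$$\Theta=[\,Y+B\theta_m,\ -B\,],\qquad \xi_t=\omega_t-\delta_kB\sum_{j\ne m}\alpha_j\nu^j_t.$$

The noise $\xi_t$ is centered, uniformly sub-Gaussian, and independent of the past and of $\phi_t$.

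We use Theorem 1 of Abbasi-Yadkori et al. (2011). For predictable regressors and conditionally $\sigma_0$-sub-Gaussian scalar noises $\xi'_t$, it states that with probability at least $1-\delta$,

$$\Big|X_0^{-1/2}\sum_t\phi_t\xi'_t\Big|^2\le\sigma_0^2\log\det X_0+2\sigma_0^2\log(1/\delta).$$

Apply it to each coordinate of $\xi_t$ with $\delta=e^{-k}$, setting the regressor to zero in inactive periods. Almost surely, for large $k$, we obtain $\|X_0^{-1/2}\sum\phi_t\xi_t^\top\|\le C\sqrt k$.

The firm's full regularized Gram matrix $X$ satisfies $X\succeq X_0$. The regularization and the at most $Ck^3$ periods outside the core add a term of norm at most $k^C$ to the normal equations for the error $\hat\Theta-\Theta$. By (21),

$$\|\hat\Theta-\Theta\|\le C\sqrt k\,\|X_0^{-1}\|^{1/2}+k^C\|X_0^{-1}\|\le k^C\delta_k.$$

Since $\|\theta_m\|_F\le k^2$, the lemma follows. ∎

The rest of the argument is deterministic, on the event of Lemma 4 and of the noise bounds in its proof.

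### B.2 One audit and one epoch

**Lemma 5.** *At the end of the audit in any sufficiently late epoch $k$, we have $W\in\mathcal W$ and $|w_m|\le k$ for all $m$.*

*Proof.* Each firm changes its variables at most once during the audit. For $k>M$, there is therefore an audit round after which no firm changes. In that round, each firm either passes (6) or already has $(\theta_m,W_m,w_m)=0$. Every $W_m$ is positive semidefinite, because the audit follows a critic round.

If no firm passes, then $W=0\in\mathcal W$. Otherwise, for a passing firm, the matrix $Q=\sum_j(\hat T^j)^\top\hat T^j$ satisfies $I\preceq Q\preceq kI$ and $Q-\hat T^\top Q\hat T=I$. Lemma 4 gives $Q-T^\top QT\succeq\frac12I$, so $T$ is stable.

By (6) and Lemma 4, every passing firm satisfies

$$W_m[x]\le g_m(K_mx,Tx)+\rho W_m[Tx]+\tfrac2k|x|^2.$$

The other firms satisfy this trivially. Summing over $m$ and using (10), we get $Z[x]\ge Z[Tx]+\frac\varepsilon2|x|^2$ for $k\ge4M/\varepsilon$. Since $T$ is stable, iteration gives $Z\succeq\frac\varepsilon2I$. Later resets preserve $W\in\mathcal W$ and the bound on $w$. ∎

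**Lemma 6.** *Suppose a sufficiently late epoch $k$ starts from $V=(W,w)$ with $W\in\mathcal W$ and $|w|\le k^{3/2}$. Then the policies $\theta^j$ after $j$ actor steps satisfy*

$$\|\theta^j-\theta(V)\|\le C(1-c/k)^j\|\theta^0-\theta(V)\|+k^C\delta_k. \tag{22}$$

*The critic returns $V'=(W',w')$ with $W'\in\mathcal W$ and $\|V'-\mathcal F(V)\|\le k^C\delta_k$.*

*Proof.* By (4) and (12), the exact gradients are $-J(\theta-\theta(V))$, with $J$ acting on each column. Use the norm $(\sum_m\|\theta_m\|_F^2/\lambda_m)^{1/2}$. By Lemma 1, an exact step multiplies the squared distance to $\theta(V)$ by at most $1-c/k+C/k^2$.

Since $\|\theta_m(V)\|_F\le C(1+|w|)\le k^2$, the projections do not increase this distance. By Lemma 4, estimation adds at most $k^C\delta_k$ per step. This proves (22).

After $k^2$ steps, the first term in (22) is at most $Ck^2e^{-ck}\le\delta_k$. The estimated backups are therefore within $k^C\delta_k$ of $\mathcal F(V)$. Removing negative eigenvalues is nonexpansive in the Frobenius norm and fixes $F(W)_m$. Since $Z(F(W))\succeq\varepsilon I$, we obtain $W'\in\mathcal W$. ∎

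### B.3 Proof of Theorem 2

**Step 1: Convergence of values and policies.** Let $k_1$ be a sufficiently large power of two, and let $V^{(k)}$ be the values at the start of epoch $k$. By Lemma 5, $W^{(k_1+1)}\in\mathcal W$ and $\|V^{(k_1+1)}-V^*\|\le Ck_1$.

As long as no further reset occurs, Lemmas 6 and 3 give by induction that $W^{(k)}\in\mathcal W$ and

$$\|V^{(k)}-V^*\|\le Ck_1\zeta^{k-k_1}+k^C\delta_k,\qquad k>k_1. \tag{23}$$

Here we used $\delta_{k+1}/\delta_k\to1$ to sum the errors. Bound (23) keeps $|w^{(k)}|\le Ck_1\le k^{3/2}$, which closes the induction.

For $k\ge2k_1$, the first term in (23) is at most $Ck\zeta^{k/2}\le\delta_k$. After the critic round of such an epoch, both values and policies are therefore within $k^C\delta_k$ of $(V^*,\theta^*)$.

The next audit takes place in epoch $2k_1$. Since $T^*$ is stable and $W^*$ equals its own backup, all three tests in (6) are passed in every audit round. The same holds at each later audit, so no further reset ever occurs.

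By (22), all policies used in an epoch $k>2k_1$ are within $k^C\delta_k$ of $\theta^*$. By (20), $k^C\delta_k=\tilde O(t^{-1/4})$.

**Step 2: Inactive periods end.** Choose a norm $|\cdot|_*$ in which $T^*$ is a strict contraction. For large $k$, whenever all firms are active,

$$|x_{t+1}|_*\le\zeta|x_t|_*+C\sqrt k. \tag{24}$$

Take the first active period in the core of a late round. If the next $k$ periods are all active, (24) gives $|x_t|\le C\sqrt k$ in the last of them. Otherwise an inactive spell begins. It lasts between $k+1$ and $2k$ periods, during which the state evolves under the stable matrix $A$. In either case, we reach an active period with $|x_t|\le C\sqrt k$.

From then on, by induction, (24) keeps the state below a constant times the square root of the current epoch index. This is below every firm's threshold, so all firms remain active. Finally, (5) and Step 1 give $|u^m_t-\theta^*_m\bar x_t|=\tilde O(t^{-1/4})$. ∎

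## Appendix C. Proof of Proposition 1

Here $A=0$, $B=-\beta$ and $H=R_m=1$. At $x=0$, inequality (7) requires $2\beta-R/M+\Pi\beta^2<0$ for some $R\le1$, which forces $\beta<\frac1{2M}$. Conversely, for such $\beta$, inequality (7) holds with $R=1$ and small $\Pi$ and $\varepsilon$.

The profile $u\equiv0$ is an equilibrium whenever $\beta<\frac12$, because a deviator earns $(\beta-\frac12)u^2\le0$ in expectation. Theorem 1 gives uniqueness for $\beta<\frac1{2M}$.

Now let $\frac1{2M}<\beta<\frac1{M+1}$. Define $T$, of either sign, and then $K$ and $W$ by

$$\frac{\rho T^2}{1-\rho T^2}=\frac{M(1-(M+1)\beta)}{2M\beta-1},\qquad K=\frac T{M\beta},\qquad W=\frac{(2M\beta-1)K^2}{1-\rho T^2}.$$

Then $\rho T^2<1$, $W>0$, and $\rho M\beta^2W=1-(M+1)\beta$.

The last identity is the first-order condition (12) for $u_m=Kx$. The second-order condition holds, because

$$S(W)=1-2\beta-\rho\beta^2W=\frac{(M-1)(1-\beta)}M>0.$$

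Also $W=2KT-K^2+\rho WT^2$. Therefore

$$\tfrac12W\Big(x^2+\frac{\rho\,\mathbb E\omega_t^2}{1-\rho}\Big)$$

solves each firm's Bellman equation against the others. This function is nonnegative, so it bounds the profit from every deviation. The policy $u=Kx$ attains it, since $\rho T^2<1$. Hence $u^m_t=Kx_t$ is an affine equilibrium for either sign of $T$, and every firm earns strictly positive profit. ∎
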